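# A Short Proof of the Deterministic Coding Theorem for Byzantine Multiple Access

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sangwan, Bakshi, Dey and Prabhakaran studied a three-user multiple access channel in which one user may be adversarial. They showed that deterministic codes achieve the randomized coding capacity region if the channel is not symmetrizable, and that the deterministic region has empty interior otherwise. We give a short, self-contained proof. The key observation is that the expected error of a random codebook stays exponentially small after any $4n$ codewords are revealed, where $n$ is the blocklength. A moment bound then yields one codebook that resists every attack. We also show that the bound $|\mathcal U|\le 3$ in the original description of the region is false and must be relaxed.

## 1 Introduction

Three users share a memoryless multiple access channel (MAC), and one of them may ignore its codebook and transmit whatever it likes. The receiver is not told who, if anyone, is doing so. It must still recover the messages of the others. Sangwan, Bakshi, Dey and Prabhakaran [1] introduced this problem. Their main theorem [1, Theorem I.3] gives the deterministic coding capacity region when none of twelve symmetrizability conditions holds, and shows that the region has empty interior otherwise.

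If the adversary's identity were known, the channel would be a two-user arbitrarily varying MAC. For that channel, Jahn [3] found the randomized coding region and Gubner [4] identified the symmetrizability conditions. Ahlswede and Cai [5] proved that excluding them suffices for deterministic coding, building on the single-user theorem of Csiszár and Narayan [6].

The achievability proof in [1] follows this line. It uses a codebook lemma with seven counting inequalities and a decoder with three conditions. Each condition needs its own divergence computation and its own error analysis, which splits further according to the rates.

Our proof has no codebook lemma and does not use elimination of correlation [7]. The codewords are drawn independently, and the decoder uses one comparison rule for all competing explanations of the output. The error is bounded by a sum of terms that each involve at most four codewords. To bound the $n$-th moment of such a sum, it is enough to bound its mean with $4n$ codewords revealed. That takes only the two estimates familiar from ordinary random coding: the transmitted codewords are likely to look typical, and independent ones are not.

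Several ingredients come from earlier work. Decoding by pairwise comparison is due to Csiszár and Narayan [6]. Our rule is close to the version of Kosut and Kliewer [8], who justify it by compactness and whose single-user bound also has a term for a fixed rival codeword. Langberg [9] proved concentration of the error of a random code directly, for binary oblivious channels. Lemma 3 below is the moment argument that Janson, Oleszkiewicz and Ruciński [10] used for subgraph counts. The expanded version [2] of [1] treats $k$ users. As we recall it, its codebook lemma rests on the related tail inequality of [11], so we claim no priority for bringing such inequalities to this problem. What we add is the conditional estimate (5), which lets the moment argument act on the error itself and so removes the codebook lemma and the case analyses.

The converse arguments are standard, and we give the three symmetrizability cases a single proof. The appendix proves the randomized coding theorem of [1], so all three theorems of its Part I are covered. Its Part II concerns a different problem, authentication, which we do not treat.

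## 2 Problem Setup and Main Results

### 2.1 System model

The channel $W(y|x_1,x_2,x_3)$ is memoryless with finite alphabets. Logarithms are to base 2, and boldface denotes sequences of length $n$. For a set $S$ of users, write $\mathcal X_S=\prod_{i\in S}\mathcal X_i$ and $R_S=\sum_{i\in S}R_i$. A *pair* is a set of two users. For a pair $A$, we write the channel as $W_A(y|x_A,s)$, where $s$ is the input of the third user.

**Definition 1 (Deterministic code).** A code has message sets $\mathcal M_i$ of sizes $N_i$, encoders $f_i:\mathcal M_i\to\mathcal X_i^n$, and a decoder $\phi:\mathcal Y^n\to\mathcal M_1\times\mathcal M_2\times\mathcal M_3$.

Messages are independent and uniform. Let $P_{e,k}$ be the probability that the messages of the other two users are not both decoded correctly, maximized over the input $\mathbf s\in\mathcal X_k^n$ of user $k$. Let $P_{e,0}$ be the error probability when all three users are honest, and let $P_e=\max_{0\le k\le3}P_{e,k}$.

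The bound $P_{e,k}$ also applies to a random input of user $k$ that is independent of the other messages. Honest transmission is such an input, so $P_{e,0}\le P_{e,1}+P_{e,2}$.

A rate triple is *achievable* if there are codes with $N_i=\lfloor2^{nR_i}\rfloor$ and $P_e\to0$. The closure of the set of achievable triples is $\mathcal R_{\rm deterministic}$.

### 2.2 Randomized coding capacity region

Let $p=p(u)p(x_1|u)p(x_2|u)p(x_3|u)$, with $u$ in a finite set $\mathcal U$. For a pair $A$ and a nonempty $S\subseteq A$, define
$$J_p(A,S)=\min_{q(s|u)}I(X_S;Y\mid X_{A\setminus S},U),$$
where the joint distribution is $p(u)p(x_A|u)q(s|u)W_A(y|x_A,s)$. Let $\mathcal R$ be the closure of the set of nonnegative triples that satisfy, for some $p$, the nine constraints
$$R_S\le J_p(A,S).\tag{1}$$

In a *randomized code*, each user shares an independent key with the receiver, and the key selects its encoder. A weak adversary does not see its own key, an ordinary adversary does, and a strong adversary chooses it. The corresponding regions satisfy $\mathcal R^{\rm strong}_{\rm random}\subseteq\mathcal R_{\rm random}\subseteq\mathcal R^{\rm weak}_{\rm random}$.

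**Theorem 1** ([1, Theorem I.1]). *All three randomized coding regions equal $\mathcal R$.*

This is proved in the appendix. The proof of the main theorem does not use it.

### 2.3 Deterministic coding capacity region

**Definition 2 (Symmetrizability).** Let $A,B$ be pairs, possibly equal, and let $C\subsetneq A\cap B$. The channel is *$(A,B,C)$-symmetrizable* if there are conditional distributions $q,q'$ such that
$$\sum_s q(s|x')\,W_A(y|x,z,s)=\sum_{s'}q'(s'|x)\,W_B(y|x',z,s')\tag{2}$$
for all $x\in\mathcal X_{A\setminus C}$, $x'\in\mathcal X_{B\setminus C}$, $z\in\mathcal X_C$ and $y\in\mathcal Y$. It is *symmetrizable* if this holds for some $(A,B,C)$.

These are exactly the conditions of [1]:

| $A$ | $B$ | $C$ | Name in [1] |
|---|---|---|---|
| $\{j,k\}$ | $\{j,k\}$ | $\emptyset$ | $\mathcal X_j\times\mathcal X_k$-symmetrizable by $\mathcal X_i$ |
| $\{j,k\}$ | $\{j,k\}$ | $\{j\}$ | $\mathcal X_k\vert\mathcal X_j$-symmetrizable by $\mathcal X_i$ |
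| $\{j,k\}$ | $\{i,k\}$ | $\emptyset$ | $\mathcal X_k$-symmetrizable by $\mathcal X_i/\mathcal X_j$ |

In the first two rows, [1] requires $q=q'$. This is equivalent: exchanging $x$ and $x'$ in (2) and averaging shows that $(q+q')/2$ works on both sides.

**Theorem 2** (Main theorem; [1, Theorem I.3]). *If $W$ is not symmetrizable, then $\mathcal R_{\rm deterministic}=\mathcal R$. If $W$ is $(A,B,C)$-symmetrizable, then every achievable triple has $R_l=0$ for all $l\in(A\cap B)\setminus C$, so $\mathcal R_{\rm deterministic}$ has empty interior.*

In particular, $\mathcal R_{\rm deterministic}=\mathcal R$ whenever the former has nonempty interior, which is [1, Theorem I.2].

**Remark 1.** The definition of $\mathcal R$ in [1] adds the restriction $|\mathcal U|\le3$. We prove achievability for every finite $\mathcal U$, which includes that case. The converse is false under the restriction, as the next example shows. A valid bound is $|\mathcal U|\le10$, by Carathéodory's theorem applied to the nine numbers $J_p(A,S)$. The example is not needed for the proofs.

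**Example 1.** Let $\Pi$ be the set of the six ordered pairs of distinct users. The input $X_i=(T_i,V_i)$ consists of a label $T_i\in\Pi\cup\{0\}$ and a string $V_i\in\{0,1\}^{2\ell}$. The output shows all three labels. For each $(i,j)\in\Pi$ with $T_i=T_j\ne0$, it also shows the first $\ell$ bits of $V_i$, and it shows all of $V_i$ if $T_i=T_j=(i,j)$. Since the labels are visible, the channel is not symmetrizable.

Take $U$ uniform on $\Pi$, all labels equal to $U$, and independent uniform strings. Whatever the adversary sends, on average at least $7\ell/6$ bits of each honest string are shown. Hence $\frac{7\ell}{6}(1,1,1)\in\mathcal R$.

Now take any $p$ with $|\mathcal U|\le5$. Letting the third user send label $0$ gives
$$J_p(\{i,j\},\{i\})\le\log7+\ell\alpha_{ij},\qquad \alpha_{ij}=\mathbb P(T_i=T_j)+\mathbb P\big(T_i=T_j=(i,j)\big).$$
The six events $\{T_i=T_j=(i,j)\}$ are disjoint, so $\sum\alpha_{ij}\le7$. If every $\alpha_{ij}$ were at least $7/6$, the labels would be almost surely equal and uniform on $\Pi$. Being conditionally independent given $U$, they would be functions of $U$, which forces $|\mathcal U|\ge6$.

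By compactness, $\min\alpha_{ij}\le7/6-\eta$ for some $\eta>0$ that depends on neither $p$ nor $\ell$. For $\ell>(\log7)/\eta$, the restricted region therefore misses $\frac{7\ell}{6}(1,1,1)$.

## 3 Proof of Theorem 2

### 3.1 Converse

*Symmetrizable channels.* Suppose (2) holds, and fix a code. Draw independent uniform messages $M_i$ for $i\in A$ and $M'_i$ for $i\in B\setminus C$. Put $M'_i=M_i$ for $i\in C$. Consider two settings.

1. The users in $A$ send $M_A$. The third user passes the codewords of $M'_{B\setminus C}$ through $q$, letter by letter.
2. The users in $B$ send $M'_B$. The third user passes the codewords of $M_{A\setminus C}$ through $q'$, letter by letter.

In each setting the attack is independent of the honest messages. By (2), the triple $(M_A,M'_B,\mathbf Y)$ has the same distribution in both. So for $l\in(A\cap B)\setminus C$, the decoder's estimate $\hat M_l$ satisfies
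$$1-\frac1{N_l}=\mathbb P(M_l\ne M'_l)\le\mathbb P(\hat M_l\ne M_l)+\mathbb P(\hat M_l\ne M'_l)\le2P_e .$$
Thus $P_e\to0$ forces $R_l=0$.

*The outer bound.* Given a code, let $U$ be uniform on $\{1,\dots,n\}$, and let $p(x_i|t)$ be the distribution of the $t$-th letter of $f_i(M_i)$. Fix $A$, $S$ and $q$, and let the third user send independent letters with distributions $q(\cdot|t)$. Fano's inequality and memorylessness give
$$\begin{aligned}(1-P_e)\sum_{i\in S}\log N_i-1&\le I(M_S;\mathbf Y\mid M_{A\setminus S})\\&\le\sum_{t=1}^n\big[H(Y_t|X_{A\setminus S,t})-H(Y_t|X_{A,t})\big]=nI(X_S;Y\mid X_{A\setminus S},U).\end{aligned}$$
The distribution $p$ does not depend on $A$, $S$ or $q$. An achievable triple therefore satisfies, for each $n$ and a single $p$, all nine bounds $R_S\le J_p(A,S)+\epsilon_n$, where $\epsilon_n\to0$. The rates $\max(R_i-\epsilon_n,0)$ then satisfy (1), and so $\mathcal R_{\rm deterministic}\subseteq\mathcal R$. ∎

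### 3.2 Achievability

Suppose $W$ is not symmetrizable, and let the rates satisfy (1) for some $p$. We may assume:

> $(\ast)$ All rates are positive, all constraints (1) are strict, and the inputs are uniform given some $u_0$ with $p(u_0)>0$.

To see this, let $p_0$ have uniform inputs and constant $U$. Every $J_{p_0}(A,S)$ is positive. Otherwise, for some $q$, the sum $\sum_sq(s)W_A(y|x_A,s)$ would not depend on $x_S$, and (2) would hold for $(A,A,A\setminus S)$. Choose $\rho>0$ with $2\rho<\min J_{p_0}$. Add to $\mathcal U$ a letter $u_0$ of probability $\epsilon$, given which the inputs are uniform. This replaces $J_p$ by $(1-\epsilon)J_p+\epsilon J_{p_0}$. The rates $(1-\epsilon)R_i+\epsilon\rho$ then satisfy $(\ast)$, and they tend to $R_i$ as $\epsilon\to0$.

**Code design.** Fix sequences $\mathbf u\in\mathcal U^n$ whose types (empirical distributions) tend to $p(u)$. Draw all codewords independently, those of user $i$ from $\prod_tp(x_{i,t}|u_t)$.

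Regard the message sets as disjoint. A *claim on the pair $A$* is a set of two messages, one for each user in $A$. Two claims *conflict* if they contain different messages of the same user.

Let $a,b$ be claims on $A,B$, and let $C$ be the set of users of $a\cap b$. They conflict exactly when $C\subsetneq A\cap B$. Write $\mathbf x,\mathbf z,\mathbf x'$ for the codewords of $a\setminus b$, $a\cap b$ and $b\setminus a$. Let $\mathcal P(a,b)$ be the set of distributions
$$p(u)\,p(x,z|u)\sum_s r(x',s|u)\,W_A(y|x,z,s),\tag{3}$$
where $r$ ranges over all conditional distributions. These describe a transmission of $a$ in which the attack may be correlated in any way with the codewords of $b\setminus a$.

The set $\mathcal P(a,b)$ is compact and depends only on $(A,B,C)$. We index the input coordinates by the messages in $a\cup b$, so that $\mathcal P(a,b)$ and $\mathcal P(b,a)$ lie in the same space.

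**Definition 3 (Decoder).** Fix $\delta>0$. Given the output $\mathbf y$, write $a\succ b$ if the joint type of $(\mathbf u,\mathbf x,\mathbf z,\mathbf x',\mathbf y)$ is within $\ell_1$-distance $\delta$ of $\mathcal P(a,b)$. Call $a$ *typical* if $a\succ a$. *Accept* $a$ if it is typical and $a\succ b$ for every typical $b$. For each user, output a message of that user lying in an accepted claim, or an arbitrary message if there is none.

**Lemma 1 (Unambiguous decoding).** *For all small enough $\delta$, independently of $n$ and the codebook, accepted claims never conflict.*

*Proof.* Accepted claims satisfy $a\succ b$ and $b\succ a$. There are finitely many triples $(A,B,C)$, and disjoint compact sets are at positive distance. So it suffices to show that $\mathcal P(a,b)\cap\mathcal P(b,a)=\emptyset$ when $a$ and $b$ conflict.

A common element, conditioned on $u_0$, gives distributions $r,r'$ with
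$$\frac1{|\mathcal X_A|}\sum_sr(x',s)W_A(y|x,z,s)=\frac1{|\mathcal X_B|}\sum_{s'}r'(x,s')W_B(y|x',z,s').\tag{4}$$
Summing over $y$ gives $r(x')/|\mathcal X_A|=r'(x)/|\mathcal X_B|$ for all $x,x'$. Both sides therefore equal one positive constant. Dividing (4) by it yields (2), with $q=r(s|x')$ and $q'=r'(s'|x)$. This is a contradiction. ∎

Hence both honest messages are decoded correctly whenever the transmitted claim is accepted.

**Lemma 2 (Typicality).** *For every small enough $\delta$ there is $\gamma>0$ such that the following hold for all large $n$.*

*(a) Fix $\mathbf s$ and the codewords of $b\setminus a$. If the codewords of $a$ are drawn at random and sent while the third user sends $\mathbf s$, then $\mathbb P(a\not\succ b)\le2^{-n\gamma}$.*

*(b) Let $b$ be a claim on $B$, and let $\emptyset\ne S\subseteq B$. Fix $\mathbf y$ and the codeword of $b$, if any, whose user is outside $S$. If the other codewords of $b$ are drawn at random, then $\mathbb P(b\text{ is typical})\le2^{-n(R_S+\gamma)}$.*

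*Proof.* (a) The joint type is an average of $n$ independent terms. Its mean is (3), with $p(u)$ replaced by the type of $\mathbf u$ and with $r$ the conditional type of $(\mathbf x',\mathbf s)$ given $\mathbf u$. For large $n$, this mean is within $\delta/2$ of $\mathcal P(a,b)$. Apply Hoeffding's inequality to each of the $d$ entries of the type. The type is farther than $\delta/2$ from its mean with probability at most $2d\,e^{-n\delta^2/(2d^2)}$.

(b) On $\mathcal P(b,b)$ we have $I(X_S;Y|X_{B\setminus S},U)\ge J_p(B,S)>R_S$. By uniform continuity, for small $\delta$ and $\gamma$, this mutual information is at least $R_S+2\gamma$ for every type $Q$ within $\delta$ of $\mathcal P(b,b)$.

By the standard type bounds [12, Chapter 2], at most $2^{nH_Q(X_S|X_{B\setminus S},U,Y)}$ choices of the random codewords produce the joint type $Q$. Each has probability at most $2^{-nH_Q(X_S|U)}\le2^{-nH_Q(X_S|X_{B\setminus S},U)}$. So $Q$ occurs with probability at most $2^{-n(R_S+2\gamma)}$, and there are only polynomially many types. ∎

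**Lemma 3 (Moment bound).** *Let $w=\sum_\alpha w_\alpha$ be a finite sum of nonnegative functions, each depending on at most four codewords. Let $\mathbb E_D$ denote expectation given the codewords of the messages in $D$. If $\mathbb E_Dw\le\theta$ almost surely whenever $|D|\le4n$, then $\mathbb Ew^n\le\theta^n$.*

*Proof.* For $0\le h<n$, a product $w_{\alpha_1}\cdots w_{\alpha_h}$ depends on the codewords of some set $D$ with $|D|\le4n$. Therefore
$$\mathbb E[w_{\alpha_1}\cdots w_{\alpha_h}\,w]=\mathbb E[w_{\alpha_1}\cdots w_{\alpha_h}\,\mathbb E_Dw]\le\theta\,\mathbb E[w_{\alpha_1}\cdots w_{\alpha_h}].$$
Summing over $\alpha_1,\dots,\alpha_h$ gives $\mathbb Ew^{h+1}\le\theta\,\mathbb Ew^h$. ∎

**Error analysis.** Choose $\delta$ and $\gamma$ as in Lemmas 1 and 2, with $\gamma<\min_iR_i$. Fix the honest pair $A=\{i,j\}$ and the input $\mathbf s$ of the third user.

Say that $b$ *blocks* $a$ if $a\not\succ b$ and either $b=a$ or $b$ is typical. A claim that nothing blocks is accepted. Let $w_{a,b}$ be the probability, over the channel noise, that $b$ blocks $a$ when $a$ is sent. It depends only on the codewords of $a\cup b$, of which there are at most four. The average error against $\mathbf s$ is at most
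$$w=\frac1{N_iN_j}\sum_{a\text{ on }A}\ \sum_{\text{all claims }b}w_{a,b}.$$

Reveal the codewords of a set $D$ of at most $4n$ messages, and put $L=4n+2$. For each $a$, split the inner sum in two.

- *Claims $b\not\subseteq D\cup a$.* Such a claim blocks $a$ only if it is typical. Let $S$ be the set of users of $b\setminus(D\cup a)$. The codewords of these messages are independent of the output and of the codewords of $D\cup a$ jointly. Lemma 2(b) gives $\mathbb E_Dw_{a,b}\le2^{-n(R_S+\gamma)}$. For each of the six possible sets $S$ there are at most $L2^{nR_S}$ such claims, so their total is at most $6L\,2^{-n\gamma}$.

- *Claims $b\subseteq D\cup a$.* There are at most $L^2$ of these. If $a\cap D=\emptyset$, the codewords of $b\setminus a$ are revealed and those of $a$ are still random. Lemma 2(a) then gives $\mathbb E_Dw_{a,b}\le2^{-n\gamma}$. If $a\cap D\neq\emptyset$, use $w_{a,b}\le1$. This happens for at most a fraction $L/\min(N_i,N_j)\le L2^{-n\gamma}$ of the claims $a$.

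Averaging over $a$, for all large $n$ we obtain
$$\mathbb E_Dw\le(6L+L^2+L^3)\,2^{-n\gamma}\le2^{-n\gamma/2}.\tag{5}$$
By Lemma 3 and Markov's inequality,
$$\mathbb P\big(w>2^{-n\gamma/4}\big)\le2^{n^2\gamma/4}\,\mathbb Ew^n\le2^{-n^2\gamma/4}.$$

There are only $\sum_k|\mathcal X_k|^n=2^{O(n)}$ choices of $(A,\mathbf s)$. By the union bound, for every large $n$ some codebook has $w\le2^{-n\gamma/4}$ for all of them. For this deterministic code, $P_{e,1}$, $P_{e,2}$ and $P_{e,3}$ are at most $2^{-n\gamma/4}$, and $P_{e,0}$ is at most twice that. Hence $\mathcal R\subseteq\mathcal R_{\rm deterministic}$. ∎

## Appendix: Proof of Theorem 1

*Converse, for the weak adversary.* Repeat the outer bound of Section 3.1, with $p(x_i|t)$ averaged over the key of user $i$ and with $I(M_S;\mathbf Y|M_{A\setminus S})$ conditioned on all three keys. The attack used there ignores the keys, so the same inequalities hold.

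*Achievability, for the strong adversary.* Take rates satisfying (1) and multiply them by $1-\epsilon$. Every constraint with $R_S>0$ is now strict. The proof of Lemma 2 does not use non-symmetrizability, so part (a) holds, and part (b) holds whenever $R_S>0$.

Draw the codebooks as before, each as part of its user's key. Suppose the honest pair $A$ sends $a$. Any other claim on $A$ differs from $a$ on a set $S$ with $R_S>0$. By Lemma 2 and the union bound, $a$ is the only typical claim on $A$ with probability at least $1-4\cdot2^{-n\gamma}$, whatever key and input the adversary chooses. The receiver picks the first typical claim on each pair, or a default claim if there is none. This gives two candidates for each user, and with the same probability each honest user has a correct one.

To choose between the candidates we use the random injection of [1]. User $i$ keeps only $\lceil N_i/n\rceil$ messages and maps them into $\mathcal M_i$ by a uniformly random injection, also part of its key. The loss in rate vanishes. For an honest user, the candidates depend on the injection only through the transmitted element of $\mathcal M_i$. Given that element, the rest of the image is a uniformly random subset, so a wrong candidate lies in the image with probability at most $1/n$.

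The receiver outputs the preimage of a candidate lying in the image, if there is one. Then $P_{e,k}\le4\cdot2^{-n\gamma}+2/n$ for $k=1,2,3$, and $P_{e,0}\le P_{e,1}+P_{e,2}$. Letting $\epsilon\to0$ completes the proof. ∎

## References

[1] N. Sangwan, M. Bakshi, B. K. Dey and V. M. Prabhakaran, "Byzantine multiple access," arXiv:1904.11925, 2019.

[2] N. Sangwan, M. Bakshi, B. K. Dey and V. M. Prabhakaran, "Byzantine multiple access channels, Part I: Reliable communication," arXiv:2211.12769, 2022.

[3] J.-H. Jahn, "Coding of arbitrarily varying multiuser channels," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[4] J. A. Gubner, "On the deterministic-code capacity of the multiple-access arbitrarily varying channel," *IEEE Trans. Inf. Theory*, vol. 36, 1990.

[5] R. Ahlswede and N. Cai, "Arbitrarily varying multiple-access channels, Part I," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[6] I. Csiszár and P. Narayan, "The capacity of the arbitrarily varying channel revisited: positivity, constraints," *IEEE Trans. Inf. Theory*, vol. 34, 1988.

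[7] R. Ahlswede, "Elimination of correlation in random codes for arbitrarily varying channels," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, vol. 44, 1978.

[8] O. Kosut and J. Kliewer, "Finite blocklength and dispersion bounds for the arbitrarily-varying channel," arXiv:1801.03594, 2018.

[9] M. Langberg, "Oblivious channels," arXiv:cs/0601041, 2006.

[10] S. Janson, K. Oleszkiewicz and A. Ruciński, "Upper tails for subgraph counts in random graphs," *Israel J. Math.*, vol. 142, 2004.

[11] S. Janson and A. Ruciński, "The deletion method for upper tail estimates," *Combinatorica*, vol. 24, 2004.

[12] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.
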